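# Long-time stability and absence of collapse of dilute Φ²-oscillatons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two stability theorems for the spherically symmetric Einstein–Klein–Gordon equations with a real field and a quadratic potential. First, smooth data that are small in the unweighted space H²×H¹ generate a solution that is regular for all time and never forms a black hole. This class contains the dilute oscillatons and their strong perturbations. Second, for configurations of radius 1/ε and amplitude ε², the particle number and the Newtonian energy are almost conserved up to time ε^(−N), for every N. Hence dilute ground-state oscillatons are orbitally stable over these times, under perturbations whose relative size does not depend on ε or N. Dilute configurations of negative Newtonian energy remain bound for equally long.

## I. Introduction

Oscillatons are localized, nearly periodic configurations of a self-gravitating real scalar field, discovered numerically by Seidel and Suen [1]. Alcubierre, Becerril, Guzmán, Matos, Núñez and Ureña-López [2] divided them into a stable S-branch and an unstable U-branch. Their simulations showed that S-oscillatons survive small perturbations, and that dilute ones can avoid collapse under strong perturbations.

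Later work refined this picture by numerical and formal methods. The small-amplitude limit is governed by the Schrödinger–Newton equations [3,4,6]. Oscillatons were found to radiate at a rate exponentially small in their inverse mass [3–5]. Page [3] argued that negative Newtonian energy produces an oscillaton, leaving collapse as a possible alternative. Okawa, Cardoso and Pani [7] observed collapse after repeated reflections of the confined field, and asked whether such a mechanism could destabilize Minkowski space.

The rigorous results known to us do not cover oscillatons. The stability theorems of LeFloch and Ma, Wang, and Ionescu and Pausader [8] require smallness in weighted norms and conclude that the field disperses. Reference [9] constructs generalized solutions of low regularity. The spherical results of [10] concern a massless field, and the orbital stability theorem of [11] concerns the Newtonian equations.

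Our aim is to prove nonlinear stability of the dilute S-branch in the full Einstein–Klein–Gordon (EKG) system. We exclude collapse for infinite time, with no assumption of dispersion. We also control the profile for times longer than any power of the inverse mass.

The proofs adapt several known ideas: Morawetz multipliers [12], null multipliers and propagation estimates [13], and Bourgain's use of interpolation to obtain slow growth of Sobolev norms [14]. Normal forms in the nonrelativistic limit appear in [15] for flat-space models. The use of conserved quantities to prove orbital stability goes back to [16], and was combined with normal forms in [17]. The main new ingredients are Lemmas 2 and 3, which control derivatives while a bound state is present.

Section II sets up the equations and Sec. III contains the estimates. We exclude collapse in Sec. IV and treat the S-branch in Sec. V. Section VI discusses the scope of the results.

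## II. Mathematical background

We use the dimensionless variables of [2]. Lengths are in units of $1/m$, masses in units of $m_{\rm Pl}^2/m$, and the field in units of $(8\pi G)^{-1/2}$. The metric is

$$ds^2=-\alpha^2dt^2+a^2dr^2+r^2d\Omega^2 .$$

Put $\Psi=\Phi_r$, $\Pi=a\Phi_t/\alpha$, $c=\alpha/a$, $n=\alpha a$, and define the mass function $\mu$ by $a^{-2}=c/n=1-2\mu/r$. The EKG system reduces to

$$\Phi_t=c\Pi,\qquad \Pi_t=r^{-2}(r^2c\Psi)_r-n\Phi, \tag{1}$$

$$n=\exp\Big(-\tfrac12\int_r^\infty r'(\Pi^2+\Psi^2)dr'\Big),\qquad c=\frac1r\int_0^r n\big(1-\tfrac12r'^2\Phi^2\big)dr'. \tag{2}$$

(The last term of the slicing condition printed in [2] lacks a factor $1/2$. Equation (2) agrees with their equation for $(a/\alpha)^2$.) It follows that

$$\mu_r=\frac{r^2}4\big[a^{-2}(\Pi^2+\Psi^2)+\Phi^2\big],\qquad rc_r=n\Big(\frac{2\mu}r-\frac{r^2\Phi^2}2\Big), \tag{3}$$

and that the total mass is $M=\mu(\infty)=\frac14\int_0^\infty r^2n(\Pi^2+\Psi^2+\Phi^2)dr$. Under any variation of the fields, (3) gives

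$$(2n\,d\mu)_r=r^2\big[c(\Pi\,d\Pi+\Psi\,d\Psi)+n\Phi\,d\Phi\big]. \tag{4}$$

Thus (1) is Hamiltonian, with conserved Hamiltonian $2M$. Taking the variation to be $\partial_t$ gives the momentum constraint $a_t/\alpha=r\Pi\Psi/2$.

We call data *smooth* if $\Phi$ and $\Pi$ are radial and belong to every $H^k(\mathbb R^3)$. Unlabelled norms are $L^2$ norms, and $\langle x\rangle=(1+x^2)^{1/2}$.

### A. First-order form

For $0<\varepsilon\le1$ set

$$x=\varepsilon r,\quad u=\frac{r\Phi}\varepsilon,\quad p=\frac{r\Pi}\varepsilon,\quad y=\frac{r\Psi}\varepsilon,\quad q=\varepsilon u_x=y+\frac{\varepsilon u}x .$$

Extend $u,p$ as odd functions of $x\in\mathbb R$, and $q,y,n,c$ as even functions. For radial $f$, the norms $\|f\|_{H^k(\mathbb R^3)}$ and $\|xf\|_{H^k(\mathbb R)}$ are equivalent. The vector $z=(u,p,q)$ satisfies

$$z_t=\varepsilon c\,\mathsf Az_x+\mathsf Jz+\varepsilon^2R, \tag{5}$$

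where $\mathsf Az=(0,q,p)$, $\mathsf Jz=(p,-u,0)$ and

$$\varepsilon^2R=\big((c-1)p,\ \varepsilon c_xy-(n-1)u,\ \varepsilon c_xp\big).$$

The metric functions obey

$$n_x=\varepsilon^2n\frac{p^2+y^2}{2x},\qquad xc_x=n-c-\tfrac12\varepsilon^2nu^2 . \tag{6}$$

The operator ${\rm Av}f(x)=\int_0^1f(\theta x)d\theta$ is bounded on $H^k$ and $W^{k,\infty}$ of every interval centered at $0$. We have $y=q-{\rm Av}\,q$ and $c={\rm Av}[n(1-\varepsilon^2u^2/2)]$. Also $f/x={\rm Av}f_x$ whenever $f(0)=0$.

### B. Dilute equilibrium configurations

Define a radial function $\psi(t)$ on $\mathbb R^3$ by

$$(\Phi+i\Pi)(t,r)=\varepsilon^2\psi(t,\varepsilon r), \tag{7}$$

so that $u+ip=x\psi$. Its particle number and Newtonian energy are

$$\mathcal N(\psi)=\int|\psi|^2,\qquad \mathcal E(\psi)=\int|\nabla\psi|^2-\frac1{16\pi}\iint\frac{|\psi(\mathbf x)|^2|\psi(\mathbf x')|^2}{|\mathbf x-\mathbf x'|}.$$

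By Hardy's inequality the double integral is at most $2\|\psi\|^3\|\nabla\psi\|$. Upper bounds on $\mathcal N$ and $\mathcal E$ therefore bound $\|\psi\|_{H^1}$.

Lieb's theorem [18] states that, at each fixed $\mathcal N>0$, the minimum of $\mathcal E$ on $H^1(\mathbb R^3)$ is negative and is attained by a positive radial function, unique up to phase and translation. The minimizer is smooth. By scaling, the minimum is a negative constant times $\mathcal N^3$. Let $Q$ be the minimizer normalized by

$$-\Delta Q+Q=\frac1{8\pi}\big(|\mathbf x|^{-1}*Q^2\big)Q .$$

The dilute end of the S-branch has $\Phi=\varepsilon^2Q(\varepsilon r)\cos\omega t+O(\varepsilon^4)$, with $\omega^2=1-\varepsilon^2$ [4]. Its mass is of order $\varepsilon$ and its dynamical time is of order $\varepsilon^{-2}$. This expansion identifies the objects we study, but is not used in the proofs.

## III. Estimates

### A. Local evolution

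Write $z_k=(u_k,p_k,q_k)=\partial_x^kz$. Let $I_0=[-1,1]$ and $I_j=[j,j+1]$ for $j\ge1$.

**Lemma 1.** *Let $k\ge2$ and suppose*

$$\|z\|_{H^1}+\varepsilon\|z_x\|_\infty\le B. \tag{8}$$

*Then $\partial_tz_k=\varepsilon c\mathsf A\partial_xz_k+\mathsf Jz_k+\varepsilon^2R_k$, and*

$$|n-1|+|c-1|+|n_x|+|c_x|\lesssim\varepsilon^2\langle x\rangle^{-1},\qquad \|R_k\|_{L^2(I_j)}\lesssim\frac{\|z\|_{H^k(I_j)}}{1+j}. \tag{9}$$

*The constants depend only on $k$ and $B$.*

*Proof.* The functions $u,p,y$ vanish at $0$ and are bounded in $H^1$, so each is $O(\min(1,|x|^{1/2}))$. Equations (2) and (6) then give the pointwise bounds. For $c-1$ we also use $\int_0^\infty(1-n)dx\lesssim\varepsilon^2$, which follows from Fubini's theorem.

Let $\|\cdot\|_k$ denote the $H^k(I_j)$ norm. We use the Moser product and commutator inequalities [19] on $I_j$, and claim that

$$\|n-1\|_k+\|c-1\|_k+\varepsilon\|c_x\|_k\lesssim\varepsilon^2\frac{1+\|z\|_k}{1+j}. \tag{10}$$

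For $j\ge1$ this follows from (6) by induction on the number of derivatives.

On $I_0$, let $f(0)=0$ and $g=f/x$. Then

$$\|f^2/x\|_{k-1}\lesssim\|f\|_\infty\|f\|_k,\qquad \|f^2/x\|_k\lesssim\|f_x\|_\infty\|f\|_k .$$

The first bound follows from $f^2/x={\rm Av}(f^2)_x$. For the second, expand $\partial^k(fg)$. One term is $f\partial^kg=g(\partial^kf-k\partial^{k-1}g)$. The others are products of $f_x$ and $g$ carrying $k-1$ derivatives in total. All are controlled by $\|g\|_\infty\le\|f_x\|_\infty$ and $\|g\|_{k-1}\lesssim\|f\|_k$.

Applying these bounds to $p$ and $y$ in (6), and using (8), gives
$\|n-1\|_k+\varepsilon\|n_x\|_k\lesssim\varepsilon^2(1+\|z\|_k)$.
The averaging formula for $c$, together with $\varepsilon u_x=q$, completes the proof of (10).

Finally, $\varepsilon^2R_k=\varepsilon^2\partial^kR+\varepsilon[\partial^k,c]\mathsf Az_x$, and

$$\|[\partial^k,c]z_x\|_0\lesssim\|c_x\|_\infty\|z\|_k+\|z_x\|_\infty\|c_x\|_{k-1}.$$

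On $I_j$, both $\|z\|_\infty$ and $\varepsilon\|z_x\|_\infty$ are $\lesssim\min(1,\|z\|_k)$. The product inequality and (10) now give (9). ∎

The same inequalities, applied to differences, show that $z\mapsto(c-1,R)$ is Lipschitz on bounded subsets of $H^k$ for $k\ge2$. Since (5) is symmetric hyperbolic, the standard iteration [19] gives a unique smooth local solution. Lemma 1 implies $\frac d{dt}\|z\|_{H^k}^2\lesssim\|z\|_{H^k}^2$. Hence **the solution continues as long as the left side of (8) stays bounded.**

### B. Incoming waves

In this subsection $\varepsilon=1$, $2\mu/r\le1/2$, and $M$ is smaller than an absolute constant. By (2), (3) and the identity $\|q\|=\|y\|$,

$$\|z\|^2+\|y\|^2+\|u\|_\infty^2\lesssim M,\qquad \alpha,a=1+O(M/r)\quad(r\ge\tfrac14). \tag{11}$$

We work on $r\ge1/4$ with the metric $-\alpha^2dt^2+a^2dr^2$. The connection of its obvious orthonormal frame contains terms with only a factor $1/r$, which is not integrable along an incoming ray. A small boost removes them. Define

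$$\beta=\tfrac12\int_r^\infty r'\Pi\Psi\,dr'=O(M/r),\qquad L_\pm=e^{\pm\beta}(\alpha^{-1}\partial_t\pm a^{-1}\partial_r).$$

The momentum constraint says $\beta_r=-a_t/\alpha$. Therefore

$$\nabla L_\pm=\pm\gamma\,dt\otimes L_\pm,\qquad\gamma=\beta_t+\alpha_r/a .$$

Moreover $\gamma_r=(\alpha_r/a)_r-(a_t/\alpha)_t=-nK$, where $K$ is the Gauss curvature.

Put $V=\Box r/r$, with $\Box$ the two-dimensional wave operator. The field equation reads $\Box u=(1+V)u$. The angular Einstein equation reads $K=V-p_\perp$, where $p_\perp=\frac12[a^{-2}(\Pi^2-\Psi^2)-\Phi^2]$. By (3),

$$V=\frac{2\mu}{r^3}-\frac{u^2}{2r^2},\qquad K=\frac{2\mu}{r^3}-\frac{p^2-y^2}{2a^2r^2}.$$

Integrating $\gamma_r$ from infinity gives

$$|\gamma|+|V|\lesssim M/r^2 . \tag{12}$$

Let $\gamma_\pm=\gamma L_\pm t$. Then

$$\operatorname{div}L_\pm=\pm\gamma_\pm,\qquad [L_+,L_-]=-\gamma_+L_--\gamma_-L_+,\qquad L_+\gamma_--L_-\gamma_+=-2K-2\gamma_+\gamma_- .$$

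Define the incoming derivatives

$$f=L_+u=e^\beta(p+q)/a,\qquad h=L_+f-\gamma_+f .$$

Since $\Box u=-L_-f+\gamma_-f$, the identities above give

$$L_-f=-u+\gamma_-f-Vu,\qquad L_-h=-f+e,\qquad e:=2\gamma_-h-2Kf-L_+(Vu). \tag{13}$$

Expressing $\partial_r$ in terms of $L_\pm$, we also find

$$f_r=\tfrac12ae^{-\beta}h+O(|f|+|u|). \tag{14}$$

**Lemma 2.** *For a smooth solution satisfying these assumptions on $[0,t_0]$,*

$$\|h(t_0)\|^2_{L^2(1/2,\infty)}\lesssim\|h(0)\|^2_{L^2(1/4,\infty)}+M,$$

*with an absolute constant, independent of $t_0$.*

*Proof.* Set $\sigma=t_0+1-t$, $v=r/\sigma$ and $\kappa=(1-v)/(1+v)$. Choose a smooth nondecreasing function $F_0(v)$, equal to $0$ for $v\le1/4$ and to $1$ for $v\ge1/2$. Put

$$F=F_0^2,\qquad G(v)=-\int_0^vF'/\kappa,\qquad P=(1+v)F'(v)/\sigma\ge0 .$$

All these weights are supported in $r\ge\sigma/4$. Up to factors $1+O(M/\sigma)$,

$$L_+F=P,\quad L_-F=-\kappa P,\quad L_+G=-P/\kappa,\quad L_-G=P. \tag{15}$$

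Also $P\lesssim\sigma^{-1}$ and $|L_+P|\lesssim\sigma^{-2}$. Consider the current

$$\mathcal J=(Fh^2+Gf^2)L_-+(Ff^2+Gu^2-2Puf)L_+ .$$

In its divergence, the terms $\pm2Fhf$ cancel, and so do the terms $\pm2Gfu$. The terms proportional to $P$ form a square:

$$P\big[-\kappa h^2+f^2+f^2-u^2/\kappa-2f^2-2uh\big]=-\frac P\kappa(\kappa h+u)^2 .$$

The corrections to (15) contribute at most

$$CM\sigma^{-1}P(h^2+f^2+u^2)\le C'MP(\kappa h+u)^2+C'M\sigma^{-2}(f^2+u^2).$$

For small $M$ the square absorbs the first term on the right. Using (12) for the remaining terms, we obtain

$$\operatorname{div}\mathcal J\le C\sigma^{-2}(MFh^2+f^2+u^2)+2F|h||e|. \tag{16}$$

It remains to estimate $e$. We have $|p+y|\lesssim|f|+|u|$. Equation (3) and the momentum constraint give

$$L_+\mu=\frac{e^\beta}{4a}\big[a^{-2}(p+y)^2+u^2\big].$$

Consequently

$$|e|\lesssim r^{-2}\big[M(|h|+|f|+|u|)+f^2(|p|+|y|+|u|)+M(|p|+|y|)\big].$$

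Let $X=\|F_0h\|_{L^2(0,\infty)}$. By (11) and (14),

$$\|F_0f^2\|_\infty\le\int\big(|\partial_rF_0|f^2+2F_0|f||f_r|\big)dr\lesssim M+M^{1/2}X .$$

Hence $\|F_0e\|\lesssim\sigma^{-2}M(X+M^{1/2})$.

The charge $E=\int n\mathcal J^tdr$ equals $\int ae^{-\beta}Fh^2dr+O(M)$. By (16),

$$\frac{dE}{dt}\lesssim\sigma^{-2}M(1+X^2).$$

Since $\int_0^{t_0}\sigma^{-2}dt\le1$, we conclude that $\sup X^2\lesssim X(0)^2+M+M\sup X^2$. The last term is absorbed, and $F_0=1$ on $r\ge1/2$ at $t=t_0$. ∎

### C. Growth of high derivatives

We return to general $\varepsilon$. Short waves leave the star faster than its gravitational field can amplify them. The next lemma expresses this as a growth bound whose power of $T$ does not depend on the number of derivatives.

**Lemma 3.** *Let $s\ge3$, $T\ge3$ and $\ell=\log T$. Suppose (8) holds on an interval $[0,t_1]$ with $\varepsilon^2t_1\le T$. If $\varepsilon\ell$ is small enough in terms of $s$ and $B$, then on this interval*

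$$\|z(t)\|_{H^s}^2\le C(s,B)\big(\|z(0)\|_{H^s}^2+T\ell^{2s}\big).$$

*Proof.* Put $|z|_k^2=\sum_{i\le k}\int\langle x\rangle^{-1}|z_i|^2dx$. Lemma 1 gives $\|\langle x\rangle^{1/2}R_k\|\lesssim|z|_k$. Since $\mathsf A$ is symmetric and $\mathsf J$ is antisymmetric,

$$\varepsilon^{-2}\frac d{dt}\|z_s\|^2\le C_1|z|_s^2 . \tag{17}$$

Let $\chi$ be the odd function with $\chi'=\langle x\rangle^{-1}\langle x/T\rangle^{-1}$. Then $|\chi|\lesssim\ell$ and $|\chi''|\lesssim\langle x\rangle^{-1}\lesssim\chi'+1/T$. Interpolating on each $I_j$ and summing, we get

$$|z|_{s-1}\lesssim|z|_s^{1-1/s},\qquad |z|_s^2\le C_2\Big(\int\chi'|z_s|^2+\frac{\|z_s\|^2}T+1\Big). \tag{18}$$

Define $\mathcal G=\mathcal G_1+\mathcal G_2$, where

$$\mathcal G_1=\int\big(\chi p_{s-1}u_s+\tfrac12\chi'u_{s-1}p_{s-1}\big),\qquad\mathcal G_2=\varepsilon\int\chi p_sq_s .$$

To differentiate $\mathcal G_1$, write

$$\partial_tp_{s-1}=\varepsilon^2\partial_xu_s-u_{s-1}+\varepsilon(c-1)q_s+\varepsilon^2(R_{s-1})_2 .$$

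After integration by parts, the terms $\chi'u_{s-1}^2$ and $\chi'p_{s-1}^2$ cancel. With (9), this leaves

$$\varepsilon^{-2}\frac{d\mathcal G_1}{dt}=-\int\chi'u_s^2+O\big(\ell|z|_{s-1}|z|_s+\varepsilon\ell|z|_s^2\big).$$

Using $q_s=\varepsilon\partial_xu_s$, we similarly obtain

$$\varepsilon^{-2}\frac{d\mathcal G_2}{dt}=\tfrac12\int\chi'u_s^2-\tfrac12\int(\chi c)_x(p_s^2+q_s^2)+O\big(\varepsilon\ell|z|_s^2\big).$$

Now $(\chi c)_x=\chi'+O(\varepsilon^2\ell\langle x\rangle^{-1})$, so

$$\varepsilon^{-2}\frac{d\mathcal G}{dt}\le-\tfrac12\int\chi'|z_s|^2+C\ell\big(|z|_s^{2-1/s}+\varepsilon|z|_s^2\big). \tag{19}$$

Set $\mathcal F=\|z_s\|^2+2C_2(C_1+1)\mathcal G$. Equations (17)–(19), Young's inequality and the smallness of $\varepsilon\ell$ give

$$\varepsilon^{-2}\frac{d\mathcal F}{dt}\lesssim\frac{\|z_s\|^2}T+\ell^{2s}.$$

Unweighted interpolation likewise gives $\big|\mathcal F-\|z_s\|^2\big|\le\frac12\|z_s\|^2+C\ell^{2s}$. Gronwall's inequality finishes the proof. ∎

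### D. An adiabatic invariant

A real field has no conserved charge. We replace it by an approximate integral. Write the rescaled Hamiltonian as

$$H_\varepsilon=\frac{2M}\varepsilon=\frac12\int_0^\infty n(u^2+p^2+y^2)dx .$$

**Lemma 4.** *For each integer $N\ge1$ there are integers $k\ge2$, $d\ge1$ and a functional $\mathcal I_\varepsilon(u,p)$ with the following property. With $W=(1+\|z\|_{H^k})^d$, every smooth solution satisfies*

$$|8\pi H_\varepsilon-\mathcal N|+|16\pi\mathcal I_\varepsilon-\mathcal E|\lesssim\varepsilon^2W,\qquad\Big|\frac{d\mathcal I_\varepsilon}{dt}\Big|\lesssim\varepsilon^{2N+2}W .$$

*The constants depend only on $N$.*

*Proof.* Let $\mathcal X$ be the space of pairs $(u,p)$ of odd functions in $\bigcap_kH^k(\mathbb R)$, with the $L^2(0,\infty)$ pairing. Let $\mathcal P$ consist of the continuous polynomials on $\mathcal X$ whose gradient is a continuous polynomial map $\mathcal X\to\mathcal X$. Any such polynomial, and the $L^2$ norm of its gradient, is bounded by $C(1+\|(u,p)\|_{H^k})^d$ for some $k,d$.

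Put $\mathsf J(u,p)=(p,-u)$ and $\{F,G\}=\langle\nabla F,\mathsf J\nabla G\rangle$. By the symmetry of second derivatives,

$$\nabla\{F,G\}=D\nabla F[\mathsf J\nabla G]-D\nabla G[\mathsf J\nabla F].$$

Thus $\mathcal P$ is a Lie algebra under this bracket.

Let $\lambda=\varepsilon^2$ and $y_0=u_x-u/x$. Equation (4) gives

$$\nabla H_\varepsilon=\big(nu-\lambda(cu_{xx}+c_xy_0),\ cp\big).$$

Here $n=\exp(-\lambda\nu_0-\lambda^2\nu_1)$, with

$$\nu_0=\int_{|x|}^\infty\frac{p^2}{2x'}dx',\qquad\nu_1=\int_{|x|}^\infty\frac{y_0^2}{2x'}dx' .$$

These functions are even, smooth and nonnegative. They and their derivatives are bounded by quadratic expressions in Sobolev norms of $(u,p)$. It follows that the Taylor coefficients $H_j$ of $H_\varepsilon$ in $\lambda$ belong to $\mathcal P$. Because the exponent in $n$ is nonpositive, the order-$j$ Taylor remainders of $H_\varepsilon$, and of $\nabla H_\varepsilon$ in $L^2$, are bounded by $\lambda^{j+1}$ times a polynomial in a Sobolev norm.

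The flow of $H_0=\mathcal N/8\pi$ is the rotation $\psi\mapsto e^{-i\theta}\psi$. Denote averaging over this flow by a bar. We have

$$H_1=\frac12\int_0^\infty\big[y_0^2-\nu_0(u^2+p^2)\big]dx .$$

Averaging replaces $p^2$ by $x^2|\psi|^2/2$ and $y_0^2$ by $x^2|\psi_x|^2/2$. Newton's theorem then gives $\overline{H_1}=\mathcal E/16\pi$.

For $F\in\mathcal P$, the equation $\{U,H_0\}=F-\overline F$ has the solution

$$U=\frac1{2\pi}\int_0^{2\pi}\theta\,(F-\overline F)(e^{-i\theta}\psi)\,d\theta\in\mathcal P .$$

We apply the formal maps $\exp(\lambda^j\{\cdot,U_j\})$ successively, choosing $U_j$ to replace the coefficient of $\lambda^j$ in $H=\sum\lambda^iH_i$ by its average. Their product is an automorphism $\mathcal T={\rm id}+O(\lambda)$ of the Lie algebra of formal series $\mathcal P[[\lambda]]$, and

$$\mathcal TH=H_0+\lambda Z,\qquad\{Z,H_0\}=0,\qquad Z=\overline{H_1}+O(\lambda).$$

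This step is purely algebraic and needs no convergence. The series $\mathcal T^{-1}Z=\overline{H_1}+O(\lambda)$ commutes with $H$. Let $\mathcal I_\varepsilon$ be its truncation at order $\lambda^N$. All terms of $\{\mathcal I_\varepsilon,H_\varepsilon\}$ through order $\lambda^N$ cancel, and the remainder bounds prove the lemma. ∎

## IV. Evolution of small configurations: absence of collapse

The result of this section holds for all time, whether the field disperses or stays bound.

**Theorem 1.** *There are absolute constants $\delta_0,C>0$ with the following property. If smooth data satisfy*

$$\delta:=\|\Phi(0)\|_{H^2(\mathbb R^3)}+\|\Pi(0)\|_{H^1(\mathbb R^3)}\le\delta_0,$$

*then the solution is smooth for all $t\in\mathbb R$, and everywhere*

$$|\Phi|\le C\delta,\qquad|\alpha-1|+|a-1|+2\mu/r\le C\delta^2 .$$

*In particular, no sphere is ever trapped, and every outgoing radial light ray reaches $r=\infty$.*

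*Proof.* By time reversal it suffices to take $t\ge0$, and we may assume $\delta>0$. Use $\varepsilon=1$ and put $w=p+q$. This function represents incoming waves for $r>0$ and outgoing waves for $r<0$. Let

$$S(t)=\|w_r(t)\|_{L^2(-2,2)} .$$

By parity, $S$ controls both $p_r$ and $q_r$ on this interval. Initially $S\lesssim\delta$ and $2\mu/r\lesssim\delta^2$, and we have $M\lesssim\delta^2$.

Assume that on $[0,t_*)$

$$S\le\eta:=D\delta,\qquad2\mu/r\le\tfrac12 . \tag{20}$$

We will choose $D$ large, and then $\delta_0$ so small that $D^4\delta_0^2\le1$ and $\eta\ll1$. The implicit constants below do not depend on $D$.

*Step 1: the metric.* On $|r|\le2$ we have $|u|+|p|+|y|\lesssim\eta|r|^{1/2}$ and $|q|\lesssim\eta$. Together with (2), (3) and (11), this gives, for all $r$,

$$|\Phi|\lesssim\eta,\qquad2\mu/r+|n-1|+|c-1|+|c_r|\lesssim\eta^2 . \tag{21}$$

The second assumption in (20) is therefore improved. Put $b=rc_r=n-c-nu^2/2$. By (6), $|n_r|+|b_r|\lesssim\eta^2$ on $|r|\le2$.

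*Step 2: the incoming wave.* At $t=0$, equation (14) and the identity $f=e^\beta w/a$ give $\|h(0)\|_{L^2(1/4,\infty)}\lesssim\delta$. On $1\le r\le2$ we have $|a_r|+|\beta_r|\lesssim\eta^2\le1$ at all times. Lemma 2 and (14) now yield

$$\|w_r(t)\|_{L^2(1,2)}\lesssim\delta\qquad(0\le t<t_*). \tag{22}$$

*Step 3: passage through the center.* Let $Y=\Pi+\Psi=(w-\Phi)/r$. Equation (5) and its derivative read

$$(\partial_t-c\partial_r)w=c_r(w-\Phi)-nu, \tag{23}$$

$$(\partial_t-c\partial_r)w_r=c_r(2w_r-\Psi-Y)+b_rY-n_ru-nq . \tag{24}$$

Since $\Pi={\rm Av}\,p_r$ and $\Psi=({\rm Av}\,q)_r$, both are controlled by $w_r$ in $L^2$ and in $L^\infty$ on symmetric intervals. The right side of (24) therefore has $L^2(-2,2)$ norm $\lesssim\eta^3+\delta\lesssim\delta$.

Fix $t_0<t_*$. Choose a smooth cutoff $0\le\zeta\le1$ with $\zeta=1$ for $r\le1$ and $\zeta=0$ for $r\ge2$. For $\max(0,t_0-8)\le t\le t_0$, set

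$$r_-(t)=-2+\tfrac12(t_0-t),\qquad X(t)=\int_{r_-(t)}^2\zeta w_r^2\,dr .$$

The boundary term in $dX/dt$ is $(\frac12-c)\zeta w_r^2\le0$. The term containing $\zeta'$ is controlled by (22). Hence

$$\frac{dX}{dt}\lesssim\delta^2+\eta^4+\eta\delta .$$

At the starting time, either the integration interval is empty or $X\lesssim\delta^2$ by the assumption on the data. Using (22) once more, we find

$$S(t_0)^2\le C\delta^2(2+D).$$

For large $D$ this is at most $\eta^2/4$. By continuity, (20) and (21) hold throughout the interval of existence.

*Step 4: continuation.* Suppose that interval is finite. Integrating (23) along characteristics and using (21), we see that $w$ is bounded. Then $p,q,y,n_r,b_r$ are bounded on the whole line. Equation (24) now gives linear Gronwall inequalities for $w_r$ in $L^\infty(\mathbb R)$ and $L^2(\mathbb R)$. The left side of (8) stays bounded, so the solution continues, a contradiction.

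The stated estimates follow from (21). ∎

## V. Evolution of oscillatons: the dilute S-branch

For data of the form (7) we can say much more. The following theorem does not require the data to be near equilibrium.

**Theorem 2.** *For every integer $N\ge1$ there is an integer $s$ with the following property. Given $B_0$, there is $\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$ and the smooth data (7) satisfy*

$$\|\psi(0)\|_{H^1}\le B_0,\qquad\|\psi(0)\|_{H^{s+1}}\le\varepsilon^{-N}, \tag{25}$$

*then:*

*(i) The solution is smooth for all time, and $2\mu/r\le C(B_0)\,\varepsilon$ everywhere.*

*(ii) For $|t|\le\varepsilon^{-N}$,*

$$|\mathcal N(\psi(t))-\mathcal N(\psi(0))|+|\mathcal E(\psi(t))-\mathcal E(\psi(0))|\le\varepsilon .$$

Any fixed smooth profile satisfies (25) for every $N$, once $\varepsilon$ is small enough.

*Proof.* Take $k,d$ from Lemma 4 and set $s=2Nkd$. If $\|z\|\lesssim1$ and $\|z\|_{H^s}\lesssim\varepsilon^{-N}$, interpolation gives $\|z\|_{H^k}\lesssim\varepsilon^{-1/(2d)}$. In that case

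$$W\lesssim\varepsilon^{-1/2},\qquad\|q\|_{H^1}+\varepsilon\|z_x\|_\infty\lesssim\varepsilon\|z\|_{H^2}\lesssim\varepsilon^{1/2}. \tag{26}$$

In particular, (26) holds at $t=0$. For small $\varepsilon$, the quantity $\delta$ of Theorem 1 then satisfies

$$\delta\lesssim\varepsilon^{1/2}\big(\|\psi(0)\|_{H^1}+\varepsilon^2\|\psi(0)\|_{H^2}\big)\lesssim(1+B_0)\varepsilon^{1/2}.$$

This proves (i).

By Sec. II B, there is a number $B_1$, depending only on $B_0$, such that $\|(u,p)\|_{H^1}\le B_1$ whenever $\mathcal N$ and $\mathcal E$ are within $1$ of their initial values. Put $B=B_1+2$. Then (8) holds strictly at $t=0$ for small $\varepsilon$.

Suppose (8) holds on $[0,t_1]$, where $t_1\le\varepsilon^{-N}$. Lemma 3 applies with $T=\varepsilon^{-N}$ and gives $\|z\|_{H^s}\lesssim\varepsilon^{-N}$. Thus (26) holds on $[0,t_1]$. By Lemma 4 and the conservation of $H_\varepsilon$, the changes in $\mathcal N$ and $\mathcal E$ are at most

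$$C\big(\varepsilon^{3/2}+\varepsilon^{2N+3/2}\,t_1\big)\le\varepsilon$$

for small $\varepsilon$. Hence $\|(u,p)\|_{H^1}\le B_1$, and (26) improves (8) to the bound $B_1+1$. By continuity we may take $t_1=\varepsilon^{-N}$. Time reversal completes the proof. ∎

### A. Small perturbations

**Corollary 1.** *For every $\eta>0$ there is $\rho>0$, depending only on $\eta$, with the following property. For each $N$ and all sufficiently small $\varepsilon$, smooth data with*

$$\|\psi(0)-Q\|_{H^1}\le\rho,\qquad\|\psi(0)\|_{H^{s+1}}\le\varepsilon^{-N}$$

*generate a global solution satisfying*

$$\inf_\theta\|\psi(t)-e^{i\theta}Q\|_{H^1}\le\eta\qquad\text{for }|t|\le\varepsilon^{-N}.$$

*Proof.* We use the argument of [16]. The functionals $\mathcal N$ and $\mathcal E$ are continuous on $H^1$. By Theorem 2, it suffices to show that every radial sequence with $\mathcal N\to\mathcal N(Q)$ and $\mathcal E\to\mathcal E(Q)$ has a subsequence converging in $H^1$ to some $e^{i\theta}Q$.

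Such a sequence is bounded in $H^1$. By the compact radial embedding, a subsequence converges weakly in $H^1$ and strongly in $L^{12/5}$. The double integral in $\mathcal E$ converges by the Hardy–Littlewood–Sobolev inequality. The limit therefore has $\mathcal N\le\mathcal N(Q)$ and $\mathcal E\le\mathcal E(Q)$.

The minimum energy decreases strictly with $\mathcal N$, so both inequalities are equalities. The convergence is then strong in $H^1$, and Lieb's theorem identifies the limit. ∎

### B. Strong perturbations

Theorem 2(i) already excludes collapse after a perturbation of any fixed relative size, if the oscillaton is dilute enough. Negative energy also prevents dispersal.

**Corollary 2.** *In Theorem 2, suppose that $\mathcal E(\psi(0))\le-E_0<0$. There are $\varrho,\nu>0$, depending only on $E_0$ and $B_0$, such that for sufficiently small $\varepsilon$*

$$\mu(t,\varrho/\varepsilon)\ge\nu\varepsilon\qquad\text{for }|t|\le\varepsilon^{-N}.$$

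*Since $M\lesssim\varepsilon$, a fixed fraction of the mass remains within radius $\varrho/\varepsilon$.*

*Proof.* We have $\mathcal E(\psi(t))\le-E_0/2$, so the double integral in $\mathcal E$ is at least $8\pi E_0$. For radial functions its kernel can be replaced by $1/\max(|\mathbf x|,|\mathbf x'|)$. With $\mathcal N_\varrho=\int_{|\mathbf x|<\varrho}|\psi|^2$, Hardy's inequality gives

$$8\pi E_0\le\mathcal N^2/\varrho+2\|\psi\|\,\|\nabla\psi\|\,\mathcal N_\varrho .$$

The $H^1$ norm is bounded in terms of $B_0$. Taking $\varrho$ large therefore bounds $\mathcal N_\varrho$ from below. Finally, (3) gives $\mu(t,\varrho/\varepsilon)\ge\varepsilon\mathcal N_\varrho/32\pi$. ∎

## VI. Conclusions

At the dilute end of the S-branch, the stability observed in [2] is a property of the exact EKG equations. It holds for perturbations of fixed relative size and lasts longer than any power of the inverse mass. The absence of collapse holds forever, and for all smooth spherical data that are small in $H^2\times H^1$. This rules out delayed collapse of the kind found in [7] for such data. It also removes the collapse alternative from Page's negative-energy criterion [3] for sufficiently dilute spherical configurations.

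The results are restricted to spherical symmetry and small mass, and we have not computed the smallness constants. They do not cover the neighborhood of the critical mass or the U-branch. The radiation calculations [3–5] indicate that the profile bound of Corollary 1 cannot last forever, and suggest an exponentially long time scale for the unperturbed oscillaton. We have proved the bound for every power of $1/\varepsilon$, but not on that exponential scale.
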